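\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\numberwithin{equation}{section}

\def\la{\langle}
\def\ra{\rangle}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Convergence of Kac--Moody Eisenstein series]{A short proof of the convergence of Kac--Moody Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the Kac--Moody group of a nonsingular symmetrizable generalized Cartan matrix. Carbone, Garland, Lee, Liu, and Miller proved that its Borel Eisenstein series converge absolutely, in the Godement range and inside the Tits cone, if the root system has a certain combinatorial property. We deduce their theorem in about two pages from one elementary estimate for $SL(2,\Z)$. By a separate argument we then show that the combinatorial property can be dropped, so that the theorem also holds for $E_{10}$ and $E_{11}$.
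\end{abstract}

\maketitle

\section{Introduction}

On a reductive group, Godement's argument proves the convergence of an Eisenstein series by comparing it with an integral over the group (see \cite{La2}). An infinite-dimensional Kac--Moody group over $\R$ has no Haar measure. The constant term can still be computed, but its finiteness gives convergence of the series only almost everywhere.

Garland obtained almost-everywhere convergence for affine groups in \cite{G04}, and everywhere convergence in \cite{G06}. Rank 2 hyperbolic groups were taken up in \cite{CLL}. Carbone, Garland, Lee, Liu, and Miller \cite{CGLLM} proved everywhere convergence for a class of indefinite groups, defined by a condition on the root system (Property~\ref{prop} below). Over function fields, Lee, Liu, and Oliver \cite{LLO} showed that no such condition is needed. To our knowledge the proof in \cite{CGLLM} has remained the only one for indefinite groups over $\R$.

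\medskip
\noindent{\bf Borel Eisenstein series}

Let $G_\R=UA^+K$ be the representation-theoretic Kac--Moody group of a nonsingular symmetrizable generalized Cartan matrix, with Borel subgroup $B$ and arithmetic subgroup $\Gamma$ (see Section~\ref{groups}). Write $a(g)$ for the $A^+$-component of $g$, and $A_{\mathfrak C}\subset A^+$ for the exponential of the interior of the Tits cone. The series in question is
\[
E_\lambda(g)\ =\ \sum_{\gamma\in(\Gamma\cap B)\backslash\Gamma}a(\gamma g)^{\lambda+\rho},\qquad \lambda\in\mathfrak h^*_\C .
\]
Our purpose is to give a simple proof of the main theorem of \cite{CGLLM}.

\begin{theorem}\label{main}
Suppose that the root system has Property~\ref{prop}. If $\operatorname{Re}\la\lambda,\alpha_i^\vee\ra>1$ for all $i$ and $g\in\Gamma UA_{\mathfrak C}K$, then the series $E_\lambda(g)$ is absolutely convergent.
\end{theorem}

As in \cite{CGLLM}, we bound the contribution of the Bruhat cell of $w$ by $M^{\ell(w)}a(g)^{w^{-1}\lambda+\rho}$ and then sum over $w$. In that paper each cell is first cut into orbits of a lattice in a unipotent group $U_w$. One shows that $U_w$ is abelian, and estimates each orbit by an induction involving all subsets of an inversion set. The orbits are added up by comparing the global and archimedean Gindikin--Karpelevich formulas. The sum over $w$ is handled by a strengthening of a lemma of Looijenga.

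The simplification is to induct on the sum over the \emph{whole} cell, carrying along a lower bound for $a(g)^\alpha$ on the inversion set of $w$. Each step is then a single sum over coprime pairs of integers, and none of the tools just listed is needed. The proof occupies Sections~\ref{weyl} and~\ref{conv}. Besides the general plan, we keep three ideas from \cite{CGLLM}: the sign condition \eqref{sign}, the comparison of a sum over $\Z$ with an integral, and the perturbation of $\log a(g)$ inside the open Tits cone. We quote none of its results.

Section~\ref{general} is not needed for Theorem~\ref{main}. There we apply Godement's comparison to one cell at a time, and obtain the following statement, which appears to be new.

\begin{theorem}\label{all}
Theorem~\ref{main} remains true without Property~\ref{prop}.
\end{theorem}

In particular this covers $E_{10}$ and $E_{11}$, for which absolute convergence was left open in \cite{CGLLM}.

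\section{Kac--Moody groups}\label{groups}

Let $\mathfrak g$ be the real Kac--Moody algebra of a nonsingular symmetrizable generalized Cartan matrix indexed by $I=\{1,\dots,r\}$. It has Chevalley generators $e_i,f_i$, Cartan subalgebra $\mathfrak h$, and roots $\Phi_+\sqcup\Phi_-$. The simple roots $\alpha_i$ and coroots $\alpha_i^\vee$ are bases of $\mathfrak h^*$ and $\mathfrak h$. Define $\rho$ and $\rho^\vee$ by $\la\rho,\alpha_i^\vee\ra=\la\alpha_i,\rho^\vee\ra=1$, and put $\hgt\mu=\la\mu,\rho^\vee\ra$.

Let $W=\la w_i:i\in I\ra$ be the Weyl group. The Tits cone is the union of the $W$-translates of $\{H\in\mathfrak h:\la\alpha_i,H\ra\ge0\text{ for all }i\}$, and $\mathfrak C$ is its interior. We use two textbook facts (\cite[\S1.3]{Ku}, \cite[\S\S3.11--3.12]{K}).
\begin{itemize}
\item[(W1)] The set $\Phi_w=\Phi_+\cap w^{-1}\Phi_-$ consists of $\ell(w)$ real roots, whose sum is $\rho-w^{-1}\rho$. If $w=vw_i$ and $\ell(v)<\ell(w)$, then $v\alpha_i\in\Phi_+$ and $\Phi_w=\{\alpha_i\}\cup w_i\Phi_v$.
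\item[(W2)] If $\mu\in\mathfrak h^*$ is dominant, then $\mu-w\mu$ is a nonnegative combination of simple roots for every $w\in W$.
\end{itemize}

Let $V$ be an irreducible module with dominant integral highest weight $\Lambda$. Let $V_\Z$ be the lattice generated from a highest weight vector by the divided powers of the $e_i$ and $f_i$. We assume that the weights of $V$ span $\mathfrak h^*$; this is what the identification $A^+\cong\R_{>0}^r$ in \cite{CGLLM} amounts to. For a field $F\supset\Q$, the pair $e_i,f_i$ integrates to a homomorphism $\iota_i:SL(2,F)\to\operatorname{Aut}(V_F)$, where $V_F=F\otimes V_\Z$. Put
\[
u_i(x)=\iota_i\mat1x01,\qquad h_i(t)=\iota_i\mat t00{t^{-1}},\qquad \dot w_i=\iota_i\mat01{-1}0 .
\]
The group $G_F$ is the completion of the group generated by the images of the $\iota_i$, for pointwise convergence on the discrete set $V_F$. The $h_i(t)$ generate the torus $A_F$, the positive real root groups topologically generate $U_F$, and $B_F=U_FA_F$. We drop the subscript from $U_\R$ and $B_\R$. Finally, $A^+=\exp\mathfrak h$, $A_{\mathfrak C}=\exp\mathfrak C$, the group $K$ is generated by the $\iota_i(SO(2))$, and $\Gamma$ is the stabilizer of $V_\Z$ in $G_\R$.

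From the structure theory we need only the three standard decompositions (\cite[\S6]{CG}, \cite[\S\S5.1, 6.1]{Ku}, \cite{DGH}).
\begin{itemize}
\item[(G1)] \emph{Bruhat.} $G_F$ is the disjoint union of the cells $B_FwB_F$. Given a reduced word $w=w_{i_1}\cdots w_{i_\ell}$, put
\[
\omega_w(x)=\dot w_{i_1}u_{i_1}(x_1)\cdots\dot w_{i_\ell}u_{i_\ell}(x_\ell).
\]
Then $(b,x)\mapsto b\,\omega_w(x)$ is a bijection $B_F\times F^\ell\to B_FwB_F$.
\item[(G2)] \emph{Levi.} $U_F=U_F^{(i)}u_i(F)$, where $U_F^{(i)}$ is a subgroup normalized by $\iota_i(SL(2,F))$.
\item[(G3)] \emph{Iwasawa.} Each $g\in G_\R$ is uniquely $u\,a(g)\,k$ with $u\in U$, $a(g)\in A^+$, and $k\in K$.
\end{itemize}
The uniqueness in (G1) has the consequence that
\begin{equation}\label{rational}
b\in B,\quad q\in\R^\ell,\quad b\,\omega_w(q)\in\Gamma\qquad\Longrightarrow\qquad q\in\Q^\ell .
\end{equation}
Indeed, let a field automorphism $\sigma$ of $\C$ act on matrix entries in a basis of $V_\Z$. It fixes each element of $\Gamma$, preserves $B_\C$, and sends $\omega_w(q)$ to $\omega_w(\sigma q)$. Hence $\sigma q=q$ for every $\sigma$.

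Absolute convergence depends only on $\operatorname{Re}\lambda$. \emph{From now on $\lambda$ is real and $s_0=\min_i\la\lambda,\alpha_i^\vee\ra>1$.} Thus $\la\lambda,\alpha^\vee\ra\ge s_0$ for every positive real root $\alpha$. We write $E_\lambda=\sum_{w\in W}E_{\lambda,w}$, where
\[
E_{\lambda,w}(g)=\sum_{\gamma\in(\Gamma\cap B)\backslash(\Gamma\cap BwB)}a(\gamma g)^{\lambda+\rho}\ \in\ [0,\infty].
\]

\section{Convergence of a sum over the Weyl group}\label{weyl}

Put $N(w)=\hgt(\rho-w^{-1}\rho)=\sum_{\alpha\in\Phi_w}\hgt\alpha$. The next lemma rests on the fact that $\ell(w)$ is much smaller than $N(w)$; the same count of roots appears in \cite[\S3.2]{PW}. The factor $N(w)^2$ costs nothing, and is needed only in Section~\ref{general}.

\begin{lemma}\label{sumW}
Let $a\in A_{\mathfrak C}$. Then $\inf_{\alpha\in\Phi_+}a^\alpha>0$, and for every $M\ge1$
\[
\sum_{w\ne1}\big(MN(w)^2\big)^{\ell(w)}\,a^{w^{-1}\lambda}\ <\ \infty .
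\]
\end{lemma}

\begin{proof}
Since $\mathfrak C$ is open, $\log a=\varepsilon\rho^\vee+w_0H$ with $\varepsilon>0$, $w_0\in W$, and $\la\alpha_i,H\ra\ge0$ for all $i$. Hence $a^\alpha\ge1$ for all positive roots outside the finite set $\Phi_{w_0^{-1}}$, which proves the first claim.

Let $w\neq1$ and $N=N(w)$. Applying (W2) to $\lambda-\rho$ and to $\lambda$ gives
\[
\log a^{w^{-1}\lambda}=\varepsilon\hgt(w^{-1}\lambda)+\la w_0^{-1}w^{-1}\lambda,H\ra\ \le\ \varepsilon(\hgt\lambda-N)+\la\lambda,H\ra .
\]
Put $h=N^{1/(r+1)}\ge1$. At most $(h+1)^r$ elements of $\Phi_w$ have height $\le h$, and at most $N/h=h^r$ have larger height. So $\ell(w)\le L(N):=(2^r+1)N^{r/(r+1)}$. At most $(r+1)^L$ elements of $W$ have length $\le L$, so our sum is bounded by a constant times
\[
\sum_{N\ge1}\big((r+1)MN^2\big)^{L(N)}e^{-\varepsilon N}.
\]
This converges because $L(N)\log N=o(N)$.
\end{proof}

\section{Everywhere convergence}\label{conv}

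The only analytic input is an estimate in rank one. For each coprime pair $(c,d)$ with $c\ge1$, choose a matrix in $SL(2,\Z)$ with bottom row $(c,d)$. Let $R_i\subset\Gamma$ be the set of images of these matrices under $\iota_i$.

\begin{lemma}\label{rankone}
Let $g\in G_\R$ and $a=a(g)$. There are numbers $t_\delta\in(0,1]$, $\delta\in R_i$, such that for all $\mu\in\mathfrak h^*$ and $s>1$
\[
a(\delta g)^\mu=a^{w_i\mu}\,t_\delta^{\la\mu,\alpha_i^\vee\ra}\qquad\text{and}\qquad\sum_{\delta\in R_i}t_\delta^{s+1}\le\zeta(s)(1+\pi a^{\alpha_i}).
\]
\end{lemma}

\begin{proof}
Put $y=a^{\alpha_i}$ and $a'=a\,h_i(\sqrt y)^{-1}$. Then $(a')^{\alpha_i}=1$, so $a'$ commutes with the image of $\iota_i$. By (G2) and (G3) we have $g\in U^{(i)}_\R a'u_i(x)h_i(\sqrt y)K$ for some $x\in\R$. Let $z=x+\sqrt{-1}\,y$. A matrix with bottom row $(c,d)$ sends $z$ to a point with imaginary part $y/|cz+d|^2$, so
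\[
a(\delta g)=a'h_i\big(\sqrt y/|cz+d|\big)=a\,h_i(y^{-1})\,h_i(t_\delta),\qquad t_\delta:=\frac y{|cz+d|}\le\frac1c .
\]
This is the first formula. Next, $t_\delta^{s+1}\le c^{1-s}t_\delta^2$, and the sum over $\Z$ of a positive unimodal function is at most its maximum plus its integral. Hence
\[
\sum_\delta t_\delta^{s+1}\le\sum_{c\ge1}c^{1-s}\sum_{d\in\Z}\frac1{c^2+(cx+d)^2/y^2}\le\sum_{c\ge1}c^{1-s}\Big(\frac1{c^2}+\frac{\pi y}c\Big),
\]
which is at most $\zeta(s)(1+\pi y)$.
\end{proof}

Here is the hypothesis of Theorem~\ref{main}, introduced in \cite[\S4]{CGLLM}.

\begin{property}\label{prop}
Each $w\ne1$ in $W$ has a factorization $w=vw_i$ with $\ell(v)<\ell(w)$ such that none of the differences $\alpha-\alpha_i$, $\alpha\in\Phi_v$, is a real root.
\end{property}

For such a factorization,
\begin{equation}\label{sign}
\la\alpha,\alpha_i^\vee\ra\le0\qquad\text{for all }\alpha\in\Phi_v .
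\end{equation}
To see this, note that $\alpha\ne\alpha_i$ because $v\alpha_i\in\Phi_+$. If $\la\alpha,\alpha_i^\vee\ra>0$, then $\alpha-\alpha_i$ is a root by $\mathfrak{sl}_2$-theory. It is positive and $v\alpha-v\alpha_i$ is negative. So it lies in $\Phi_v$ and is real, a contradiction.

\begin{proposition}\label{cell}
Assume Property~\ref{prop}. Let $\kappa>0$ and $M=\zeta(s_0)(\kappa^{-1}+\pi)$. If $w\in W$ and $g\in G_\R$ satisfy $a(g)^\alpha\ge\kappa$ for all $\alpha\in\Phi_w$, then
\[
E_{\lambda,w}(g)\ \le\ M^{\ell(w)}\,a(g)^{w^{-1}\lambda+\rho}.
\]
\end{proposition}

\begin{proof}
We induct on $\ell(w)$, for all $g$ at once. For $w=1$ the two sides are equal. Otherwise write $w=vw_i$ as in Property~\ref{prop}, and put $a=a(g)$.

By (G1) and \eqref{rational}, any $\gamma\in\Gamma\cap BwB$ has the form $b\,\omega_v(q)\,\dot w_iu_i(d/c)$ with $c\ge1$ and $d$ coprime integers. Let $\delta\in R_i$ correspond to $(c,d)$. The matrix $\mat01{-1}0\mat1{d/c}01$ has bottom row proportional to $(c,d)$, so $\dot w_iu_i(d/c)\in B\delta$ and $\gamma\delta^{-1}\in\Gamma\cap BvB$. Therefore
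\[
E_{\lambda,w}(g)\le\sum_{\delta\in R_i}E_{\lambda,v}(\delta g).
\]

The induction hypothesis applies to each pair $(v,\delta g)$. Indeed, for $\alpha\in\Phi_v$ we have $w_i\alpha\in\Phi_w$, so Lemma~\ref{rankone} and \eqref{sign} give
\[
a(\delta g)^\alpha=a^{w_i\alpha}\,t_\delta^{\la\alpha,\alpha_i^\vee\ra}\ge a^{w_i\alpha}\ge\kappa .
\]
Put $s=\la v^{-1}\lambda,\alpha_i^\vee\ra$, which is at least $s_0$ because $v\alpha_i\in\Phi_+$. Since $w_i(v^{-1}\lambda+\rho)=w^{-1}\lambda+\rho-\alpha_i$, Lemma~\ref{rankone} yields
\begin{align*}
E_{\lambda,w}(g)&\le M^{\ell(v)}\sum_\delta a(\delta g)^{v^{-1}\lambda+\rho}=M^{\ell(v)}a^{w^{-1}\lambda+\rho-\alpha_i}\sum_\delta t_\delta^{s+1}\\
&\le M^{\ell(v)}\,\zeta(s)(a^{-\alpha_i}+\pi)\,a^{w^{-1}\lambda+\rho}.
\end{align*}
As $\alpha_i\in\Phi_w$, we have $\zeta(s)(a^{-\alpha_i}+\pi)\le M$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
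Multiplying $g$ on the left by an element of $\Gamma$ permutes the terms of the series, so we may assume $a=a(g)\in A_{\mathfrak C}$. By Lemma~\ref{sumW}, $\kappa=\inf_{\alpha\in\Phi_+}a^\alpha$ is positive. Proposition~\ref{cell} gives $E_\lambda(g)\le a^\rho\sum_wM^{\ell(w)}a^{w^{-1}\lambda}$, which is finite by Lemma~\ref{sumW}.
\end{proof}

\section{Convergence for arbitrary root systems}\label{general}

We now prove Theorem~\ref{all}. We surround each rational point of a Bruhat cell by a small adelic box, on which the summand is nearly constant. The boxes are disjoint, so the sum over the cell is bounded by an integral. This loses a factor $(CN(w)^2)^{\ell(w)}$, which Lemma~\ref{sumW} absorbs. At the finite places the summand is exactly constant on the boxes; this is the invariance used in \cite{LLO}.

Let $p\le\infty$ be a place of $\Q$. For $p<\infty$, give $V_{\Q_p}$ the maximum norm in a basis of $V_\Z$ consisting of weight vectors. Give $V_\R$ the positive definite inner product for which the weight spaces are orthogonal and $f_i$ is adjoint to $e_i$ \cite[Theorem~11.7]{K}. Let $K_p$ be the group of linear isometries of $V_{\Q_p}$. Then $K\subset K_\infty$, and for $p<\infty$ the group $K_p$ contains $\Gamma$ and all $\iota_i(SL(2,\Z_p))$.

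The \emph{depth} of a weight $\mu$ is $\hgt(\Lambda-\mu)$. Let $V^d$ be the sum of the weight spaces of depth $\le d$; it is finite-dimensional and stable under the Borel subgroup. Fix weight vectors $v_1,\dots,v_r\in V_\Z$ whose weights $\mu_m$ form a basis of $\mathfrak h^*$, and let $d_m$ be the depth of $\mu_m$. For any linear automorphism $g$ of $V_{\Q_p}$, define $H_p(g)\in\mathfrak h$ by
\begin{equation}\label{H}
e^{-\la\mu_m,H_p(g)\ra}=\dist_p\big(g^{-1}v_m,\ g^{-1}V^{d_m-1}\big)\big/\|v_m\|_p,\qquad 1\le m\le r,
\end{equation}
and put $\Psi_{\mu,p}(g)=e^{\la\mu+\rho,H_p(g)\ra}$. If $b=ut$ with $u\in U_{\Q_p}$ and $t\in A_{\Q_p}$, then $b^{-1}v_m\in t^{-\mu_m}v_m+V^{d_m-1}$. Hence, for $k\in K_p$,
\begin{equation}\label{equiv}
H_p(bgk)=H_p(b)+H_p(g),\qquad\la\mu_m,H_p(b)\ra=\log|t^{\mu_m}|_p .
\end{equation}
In particular $H_\infty(g)=\log a(g)$ on $G_\R$.

Fix $w\ne1$ and a reduced word $w=w_{i_1}\cdots w_{i_\ell}$. Write $N=N(w)$, $\omega=\omega_w$, and $\dot w=\omega(0)$. Let $\gamma=b\,\omega(q)\in\Gamma$. The point $q$ is rational by \eqref{rational}, and it determines the coset $(\Gamma\cap B)\gamma$. The matrix of $b$ is then rational too, so \eqref{equiv} holds for this $b$ at every place, and $\sum_pH_p(b)=0$ by the product formula. Since $H_p(\gamma)=0$ for $p<\infty$, we get
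\begin{equation}\label{product}
a(\gamma g)^{\lambda+\rho}=\Psi_{\lambda,\infty}(\omega(q)g)\prod_{p<\infty}\Psi_{\lambda,p}(\omega(q)),\qquad g\in G_\R .
\end{equation}

The first lemma is the Gindikin--Karpelevich computation, as in \cite{La1}. The adeles $\A$ carry the usual measure, in which $[0,1]$ and each $\Z_p$ have volume $1$.

\begin{lemma}\label{GK}
Let $a\in A^+$, and for $y\in\A^\ell$ put
\[
f(y)=\Psi_{\lambda,\infty}(\omega(y_\infty)a)\prod_{p<\infty}\Psi_{\lambda,p}(\omega(y_p)).
\]
Then $\int_{\A^\ell}f(y)\,dy\le(\pi\zeta(s_0))^\ell\,a^{w^{-1}\lambda+\rho}$.
\end{lemma}

\begin{proof}
Each factor of $f$ is continuous by \eqref{H}, and the factor at $p<\infty$ equals $1$ on $\Z_p^\ell$. So the integral is the product of the local integrals.

For $s>1$ put $c_p(s)=\int_{\Q_p}\|(1,x)\|_p^{-s-1}dx$, using the Euclidean norm if $p=\infty$ and the maximum norm otherwise. Then $c_\infty(s)\le\pi$ and $c_p(s)=(1-p^{-s-1})/(1-p^{-s})$, so $\prod_pc_p(s)\le\pi\zeta(s)$.

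Let $g\in B_{\Q_p}K_p$. By (G2), $g\in U^{(i)}_{\Q_p}u_i(x_0)\,t\,K_p$ for some $x_0\in\Q_p$ and $t\in A_{\Q_p}$. The Iwasawa decomposition of $SL(2,\Q_p)$ gives
\[
\dot w_iu_i(x)g\in U_{\Q_p}(\dot w_it\dot w_i^{-1})\,h_i(\tau^{-1})K_p,\qquad|\tau|_p=\|(1,t^{-\alpha_i}(x+x_0))\|_p .
\]
Thus $\dot w_iu_i(x)g$ lies again in $B_{\Q_p}K_p$, and since $w_i\rho+\alpha_i=\rho$,
\[
\int_{\Q_p}\Psi_{\mu,p}(\dot w_iu_i(x)g)\,dx=c_p(\la\mu,\alpha_i^\vee\ra)\,\Psi_{w_i\mu,p}(g).
\]
Apply this to the $\ell$ variables in turn, from left to right. The $j$-th step contributes $c_p(s_j)$, where $s_j=\la\lambda,w_{i_1}\cdots w_{i_{j-1}}\alpha_{i_j}^\vee\ra\ge s_0$ by (W1). What remains at the end is $a^{w^{-1}\lambda+\rho}$ if $p=\infty$, and $1$ otherwise.
\end{proof}

Next put $n(x)=\dot w^{-1}\omega(x)$. Moving the $\dot w_{i_j}$ to the left shows that
\[
n(x)=\exp(x_1e_{\beta_1})\cdots\exp(x_\ell e_{\beta_\ell}),\qquad e_{\beta_j}=k_j^{-1}e_{i_j}k_j,\quad k_j=\dot w_{i_{j+1}}\cdots\dot w_{i_\ell}.
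\]
Here $e_{\beta_j}$ is a root vector for $\beta_j=w_{i_\ell}\cdots w_{i_{j+1}}\alpha_{i_j}$, and $\Phi_w=\{\beta_1,\dots,\beta_\ell\}$. The operators $e_{\beta_j}$ are nonzero, since the weights of $V$ span $\mathfrak h^*$. The following lemma will make the boxes disjoint.

\begin{lemma}\label{triangular}
Fix $u\in U_F$. For $q,x\in F^\ell$ we have $\omega(q)\,u\,n(x)\in U_F\,\omega(y)$ with
\[
y_j=q_j+x_j+P_j,
\]
where $P_j$ is a polynomial in those $q_k,x_k$ for which $\hgt\beta_k<\hgt\beta_j$. If $u=1$, its coefficients are rational and independent of $F$.
\end{lemma}

\begin{proof}
By (G1), $\omega(q)\,u\,n(x)=b\,\omega(y)$ for some $b\in B_F$ and $y\in F^\ell$. That is,
\[
\dot w^{-1}b\,\dot w=n(q)\,u\,n(x)\,n(y)^{-1}.
\]
Compare homogeneous components, the component of degree $\beta$ being the part that adds $\beta$ to weights. Elements of $B_F$ have components only in degrees that are sums of simple roots. Degree $0$ shows that $b\in U_F$. In degree $\beta_j$ the left side vanishes, because $w\beta_j$ is negative. The right side in that degree is $(q_j+x_j-y_j)e_{\beta_j}$ plus an operator-valued polynomial in the $q_k,x_k,y_k$ with $\hgt\beta_k<\hgt\beta_j$. Take a matrix entry, in a basis of $V_\Z$, at which $e_{\beta_j}$ is nonzero, and induct on the height.
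\end{proof}

The last lemma controls the summand on a real box. Norm estimates for $\mathfrak g$ acting on $V$ go back to Kac and Peterson \cite{KP}; a crude one suffices here.

\begin{lemma}\label{slow}
There is a constant $C$, depending only on $\lambda$ and $V$, such that for $g\in BwB$ and $x\in\R^\ell$
\[
\Psi_{\lambda,\infty}(g)\le\exp\Big(CN^2\sum_j|x_j|\Big)\,\Psi_{\lambda,\infty}(g\,n(x)).
\]
\end{lemma}

\begin{proof}
All implied constants below are independent of $w$, $g$, and $x$. Let $d_0=\max_md_m$. Choose an integer $c\ge1$ such that $c\rho-\mu$ is dominant for each of the finitely many weights $\mu$ of $V^{d_0}$. By (W2), $\hgt(\mu-w^{-1}\mu)\le cN$ for these weights. Hence $g^{-1}V^{d_0}\subset V^d$, where $d=d_0+cN$.

Let $\beta\in\Phi_w$. The operator $e_\beta$, its adjoint, and $\beta^\vee$ form an $\mathfrak{sl}_2$-triple, being conjugate under $K$ to some $e_i,f_i,\alpha_i^\vee$. So $V_\R$ is an orthogonal sum of finite-dimensional irreducible modules for this triple, each spanned by weight vectors. On a summand with highest weight $\nu$, the nonzero entries of $e_\beta$ in an orthonormal weight basis are $\sqrt{k(m+1-k)}$, $1\le k\le m$, where $m=\la\nu,\beta^\vee\ra$. Its norm there is thus at most $m$.

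If the summand meets $V^d$ nontrivially, then $\nu$ has depth $\le d$. Also $\hgt\beta\le N$, so $\nu$ and $\beta$ both have coordinates $O(N)$. For the invariant form, $(\beta|\beta)\ge\min_i(\alpha_i|\alpha_i)>0$, and hence $m=2(\nu|\beta)/(\beta|\beta)=O(N^2)$. Thus $e_\beta$ has norm $O(N^2)$ on $V^d$, and $n(x)^{\pm1}$ have norm at most $\exp O(N^2\sum_j|x_j|)$ there.

Replacing $g$ by $g\,n(x)$ applies $n(x)^{-1}$ to the vectors and subspaces in \eqref{H}, all of which lie in $V^d$. It therefore changes each $\la\mu_m,H_\infty(g)\ra$ by $O(N^2\sum_j|x_j|)$. The lemma follows, as $\lambda+\rho$ is a fixed linear combination of $\mu_1,\dots,\mu_r$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{all}]
As before we may assume $g=ua$ with $u\in U$ and $a\in A_{\mathfrak C}$, so that $\kappa=\inf_{\alpha\in\Phi_+}a^\alpha>0$. The set $D=[0,N^{-2})\times\prod_{p<\infty}\Z_p\subset\A$ has volume $N^{-2}$, and its translates by $\Q$ are disjoint. For $q\in\Q^\ell$ and $x\in D^\ell$, define $y=y(q,x)$ by
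\[
\omega(q)\,u\,n(x_\infty)\in U\omega(y_\infty),\qquad\omega(q)\,n(x_p)\in U_{\Q_p}\omega(y_p)\quad(p<\infty).
\]
By Lemma~\ref{triangular}, $y\in\A^\ell$, and $y_j-q_j-x_j$ is a polynomial over $\A$ in the coordinates of $q$ and $x$ of smaller height. So $x\mapsto y(q,x)$ is a composition of shears, and the box $\Omega_q=y(q,D^\ell)$ has volume $N^{-2\ell}$. By induction on the height, $y$ determines each $q_j+x_j$, and hence each $q_j$ and $x_j$. So the boxes $\Omega_q$ are disjoint.

Let $\gamma=b\,\omega(q)\in\Gamma$ and $y=y(q,x)$. For $p<\infty$ we have $n(x_p)\in K_p$, so $\Psi_{\lambda,p}(\omega(q))=\Psi_{\lambda,p}(\omega(y_p))$. At the real place $n(x_\infty)a=a\,n(x')$, where $|x_j'|=a^{-\beta_j}x_{j,\infty}\le\kappa^{-1}N^{-2}$. Lemma~\ref{slow}, applied to $\omega(q)ua\in BwB$, gives
\[
\Psi_{\lambda,\infty}(\omega(q)ua)\le e^{C\ell/\kappa}\,\Psi_{\lambda,\infty}(\omega(y_\infty)a).
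\]
By \eqref{product}, therefore, $a(\gamma g)^{\lambda+\rho}\le e^{C\ell/\kappa}f(y)$ for every $y\in\Omega_q$. Average over $\Omega_q$ and sum over the cosets of $\gamma$, which have distinct $q$. With Lemma~\ref{GK} we obtain
\[
E_{\lambda,w}(g)\ \le\ e^{C\ell/\kappa}N^{2\ell}\int_{\A^\ell}f(y)\,dy\ \le\ \big(MN(w)^2\big)^{\ell(w)}a^{w^{-1}\lambda+\rho},
\]
where $M=\pi\zeta(s_0)e^{C/\kappa}$ does not depend on $w$. The sum over $w\ne1$ converges by Lemma~\ref{sumW}, and $E_{\lambda,1}(g)=a^{\lambda+\rho}$.
\end{proof}

\end{document}
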